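# An isometrically universal quotient of $C(\omega^{\omega^\alpha})$ for spaces of Szlenk index at most $\omega^\alpha$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each countable ordinal $\alpha\ge1$ we construct a quotient $U_\alpha$ of $C([0,\omega^{\omega^\alpha}])$ that contains an isometric copy of every separable Banach space of Szlenk index at most $\omega^\alpha$. It has a monotone shrinking basis, its dual is isomorphic to $\ell_1$, and its Szlenk index is $\omega^{\alpha+1}$. For every $\varepsilon>0$, its $\varepsilon$-Szlenk index is the least possible for an isometrically universal space. We also characterize the spaces that embed isomorphically into $U_\alpha$. In particular, a quotient of $C([0,\omega^\omega])$ can contain $\ell_2$, which answers a problem recorded by Odell.

## 1. Introduction

Banach spaces are real. For a weak$^*$ compact set $K\subset X^*$ and $\varepsilon>0$, let $s_\varepsilon(K)$ be the set of $x^*\in K$ such that $\operatorname{diam}(K\cap V)>\varepsilon$ for every weak$^*$ neighbourhood $V$ of $x^*$. The iterates $s^\beta_\varepsilon(K)$ are defined as usual, with intersections at limit ordinals. The $\varepsilon$-Szlenk index $\mathrm{Sz}(X,\varepsilon)$ is the least $\beta$ with $s_\varepsilon^\beta(B_{X^*})=\emptyset$, or $\infty$ if there is none. The Szlenk index is $\mathrm{Sz}(X)=\sup_{\varepsilon>0}\mathrm{Sz}(X,\varepsilon)$. A separable space has countable Szlenk index exactly when its dual is separable; see [13]. We write $C(\theta)$ for $C([0,\theta])$.

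### Previous results

Let $\mathcal C_\alpha$ be the class of separable spaces $X$ with $\mathrm{Sz}(X)\le\omega^\alpha$. Dodos and Ferenczi [4] showed that some space with separable dual is isomorphically universal for $\mathcal C_\alpha$. Freeman, Odell, Schlumprecht and Zsák [6] gave a quantitative version. The strongest subsequent results that I know are these.

* Causey [1] constructed a space with a basis and Szlenk index $\omega^{\alpha+1}$ that is **isomorphically** universal for $\mathcal C_\alpha$. He later proved that the value $\omega^{\alpha+1}$ cannot be lowered [2].
* Schlumprecht [19] proved that an individual space with separable dual embeds isomorphically into a space with a shrinking basis and the same Szlenk index.
* Kurka [11, 12] constructed a space with a monotone shrinking basis that is **isometrically** universal for $\mathcal C_\alpha$. His proof uses descriptive set theory and provides no estimate of the Szlenk index of this space.
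* Freeman, Odell and Schlumprecht [5] used the Bourgain–Delbaen construction to embed each space with separable dual isomorphically into a space whose dual is isomorphic to $\ell_1$.

### New results

**Theorem A.** *Let $1\le\alpha<\omega_1$. There is a Banach space $U_\alpha$ with the following properties.*

1. *Every separable space $X$ with $\mathrm{Sz}(X)\le\omega^\alpha$ embeds linearly and isometrically into $U_\alpha$.*
2. *$U_\alpha$ is isometric to a quotient of $C(\omega^{\omega^\alpha})$.*
3. *$U_\alpha$ has a monotone shrinking basis, and $U_\alpha^*$ is isomorphic to $\ell_1$.*
4. *$\mathrm{Sz}(U_\alpha)=\omega^{\alpha+1}$. More precisely,*
$$\mathrm{Sz}(U_\alpha,\varepsilon)=\omega^\alpha\cdot\bigl(\lceil 2/\varepsilon\rceil-1\bigr)+1\qquad(0<\varepsilon<2).$$
*Every Banach space $Z$ with property (1) satisfies $\mathrm{Sz}(Z,\varepsilon)\ge \mathrm{Sz}(U_\alpha,\varepsilon)$ for all $\varepsilon>0$.*

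Thus Causey's optimal index is attained by an isometrically universal space, and this space is optimal for each $\varepsilon$ separately. Theorem A also makes the embedding into an isomorphic $\ell_1$-predual in [5] isometric.

The space $U_\alpha$ is isomorphically universal for a larger class, which we identify exactly. For fixed $\alpha$ and $c>0$, call $X$ **$c$-flat** if
$$\|x^*\|\le 1-c\varepsilon\qquad\text{whenever }\varepsilon>0\text{ and }x^*\in s_\varepsilon^{\omega^\alpha}(B_{X^*}).$$
This condition is modelled on the $\alpha$-asymptotic uniform flatness of [3]. A space with $\mathrm{Sz}(X)\le\omega^\alpha$ is vacuously $c$-flat for every $c$.

**Theorem B.** *Let $1\le\alpha<\omega_1$. For a separable Banach space $X$, the following are equivalent.*

1. *$X$ embeds isomorphically into $U_\alpha$.*
2. *$X$ is isomorphic to a subspace of a quotient of $C(\omega^{\omega^\alpha})$.*
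3. *$X$ has an equivalent norm that is $c$-flat for some $c>0$.*

This is a transfinite counterpart of the Godefroy–Kalton–Lancien characterization of subspaces of $c_0$ [8]. In that case quotients can be omitted, by [9]. For $\alpha\geq1$ they cannot, since $\ell_2$ satisfies (3) and does not embed into $C(K)$ for any countable compact $K$.

**Corollary C.** *A Banach space has separable dual if and only if it is isometric to a subspace of a quotient of $C(K)$ for some countable compact $K$. A single quotient of $C(\omega^\omega)$ contains isometric copies of all separable superreflexive spaces, in particular of $\ell_2$.*

Odell [16, Problem 4] records as a well-known problem whether every quotient of $C(\omega^\omega)$, or more generally of $C(K)$ with $K$ countable, is $c_0$-saturated. Corollary C gives a negative answer. I know of no earlier solution.

### Method

We build $U_\alpha$ as a space of Lipschitz functions on an explicit tree labelled by ordinals. To embed $X$, we cover $B_{X^*}$ by successively smaller weak$^*$ compact sets and label the resulting tree by Szlenk ranks.

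Several ingredients have precedents. Using Szlenk derivations to approximate a space by functions on countable compacta goes back to Zippin [20]. Tree spaces are used for isometric universality in [11]. Spaces of Lipschitz functions appear as preduals in Kalton's work [10], and the connection between tree metrics and $L_1$-spaces is developed by Godard [7]. Proposition 3.4 is a form of Matoušek's extension theorem for trees [14]; we give a direct proof.

**From now on, $1\le\alpha<\omega_1$ is fixed and $\xi=\omega^\alpha$.** We write $\#$ for the natural (Hessenberg) sum of ordinals. It is strictly increasing in each argument, and the ordinals below $\xi$ are closed under it.

## 2. Szlenk derivations

The set $s_\varepsilon^\beta(K)$ increases with $K$. We also have
$$s_{a\varepsilon}^\beta(x^*+aK)=x^*+a\,s_\varepsilon^\beta(K)\quad(a>0),\qquad s_\varepsilon^{\beta+\gamma}(K)=s_\varepsilon^\gamma(s_\varepsilon^\beta(K)).$$
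If $X$ is $c$-flat, scaling and induction on the integer $k\ge1$ give
$$x^*\in s_\varepsilon^{\xi\cdot k}(aB_{X^*})\ \Longrightarrow\ \|x^*\|\le a-kc\varepsilon. \tag{2.1}$$
(Once the right side is nonpositive, the derived set has at most one point, and all later derived sets are empty.)

Call a compact space **small** if it is homeomorphic to $[0,\theta]$ for some $\theta<\omega^\xi$. Finite disjoint unions of small spaces are small. We use two classical results.

* By the Mazurkiewicz–Sierpiński theorem [15], a nonempty countable compact metrizable space $K$ is small if and only if its Cantor–Bendixson derivative $K^{(\beta)}$ is empty for some $\beta<\xi$.
* Samuel [18] (see also [13]) proved that $\mathrm{Sz}(C(\theta))=\omega^{\beta+1}$ when $\omega^{\omega^\beta}\le\theta<\omega^{\omega^{\beta+1}}$ and $\beta<\omega_1$. Hence $\mathrm{Sz}(C(K))\le\xi$ for every small $K$.

The next three lemmas use standard arguments. We include proofs because the constants matter.

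**Lemma 2.1.** *Let $K_1,K_2,\dots$ be small, and let $E=(\bigoplus_n C(K_n))_{c_0}$. Then $E$ is $\frac12$-flat and is isometric to a quotient of $C(\omega^\xi)$.*

*Proof.* Fix $\varepsilon,\eta>0$ and $N\in\mathbb N$. Let $Y$ be the sum of the first $N$ summands, and let $R:E^*\to Y^*$ be restriction. The set
$$O=\{\varphi\in E^*:\|R\varphi\|>1-\varepsilon/2+\eta\}$$
is weak$^*$ open. Since $E^*$ is an $\ell_1$-sum,
$$\|\varphi-\psi\|\le\|R\varphi-R\psi\|+\varepsilon-2\eta\qquad(\varphi,\psi\in O\cap B_{E^*}).$$

We claim that $R(O\cap s_\varepsilon^\beta(B_{E^*}))\subset s_\eta^\beta(B_{Y^*})$ for all $\beta$. The initial and limit steps are clear. Let $\varphi\in O\cap s_\varepsilon^{\beta+1}(B_{E^*})$, and let $V$ be a weak$^*$ neighbourhood of $R\varphi$. Then $O\cap R^{-1}(V)$ contains two points of $s_\varepsilon^\beta(B_{E^*})$ at distance greater than $\varepsilon$. Their images lie in $V\cap s_\eta^\beta(B_{Y^*})$ and are at distance greater than $\eta$. This proves the claim.

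Since $\mathrm{Sz}(Y)\le\xi$, the set $s_\varepsilon^\xi(B_{E^*})$ misses $O$. Letting $\eta\to0$ and $N\to\infty$ shows that $E$ is $\frac12$-flat.

The ordinals below $\omega^\xi$ are closed under addition. We can therefore choose clopen intervals $I_1<I_1'<I_2<I_2'<\cdots$ in $[0,\omega^\xi)$, with left endpoints tending to $\omega^\xi$, such that $I_n$ and $I'_n$ are homeomorphic to $K_n$. Identify both with $K_n$. The map
$$f\mapsto\bigl(\tfrac12(f|_{I_n}-f|_{I_n'})\bigr)_n$$
is a contraction from $C(\omega^\xi)$ into $E$. It has an isometric right inverse, which sends $(g_n)$ to the function equal to $g_n$ on $I_n$, to $-g_n$ on $I_n'$, and to $0$ elsewhere. ∎

**Lemma 2.2.** *Quotients of a $c$-flat space are $c$-flat. Its subspaces are $c/2$-flat.*

*Proof.* The dual of a quotient of $X$ is a weak$^*$ closed subspace of $X^*$, which gives the first assertion.

Let $Y\subset X$, let $R:X^*\to Y^*$ be restriction, and let $K\subset X^*$ be weak$^*$ compact. If $y^*\in s_\varepsilon(RK)$, there is a net $(x_i^*)$ in $K$ with $Rx_i^*\to y^*$ weak$^*$ and $\|Rx_i^*-y^*\|>\varepsilon/2$. Any cluster point $x^*$ satisfies $Rx^*=y^*$ and $\|x_i^*-x^*\|>\varepsilon/2$ for all $i$. Hence $s_\varepsilon(RK)\subset R(s_{\varepsilon/2}(K))$.

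By induction, using compactness at limit ordinals, $s_\varepsilon^\beta(B_{Y^*})\subset R(s_{\varepsilon/2}^\beta(B_{X^*}))$ for all $\beta$. Take $\beta=\xi$. ∎

**Lemma 2.3.** *Suppose that $Z$ contains an isometric copy of $C(K)$ for every small $K$. If $k\ge1$ is an integer and $0<k\varepsilon<2$, then $s_\varepsilon^{\xi\cdot k}(B_{Z^*})\ne\emptyset$.*

*Proof.* Put $B=B_{Z^*}$. Fix a small $K$ and regard $C(K)$ as a subspace of $Z$. We claim that, for $u\in K^{(\beta)}$, evaluation at $u$ has an extension in $s_{k\varepsilon}^\beta(B)$.

The Hahn–Banach theorem gives the case $\beta=0$, and compactness gives the limit step. If $u\in K^{(\beta+1)}$, choose $u_n\in K^{(\beta)}\setminus\{u\}$ converging to $u$, and corresponding extensions $z_n^*\in s_{k\varepsilon}^\beta(B)$. A weak$^*$ cluster point of $(z_n^*)$ extends evaluation at $u$. It is therefore at distance $2>k\varepsilon$ from every $z_n^*$, so it belongs to $s_{k\varepsilon}^{\beta+1}(B)$. This proves the claim.

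Apply the claim to $K=[0,\omega^\beta]$ for each $\beta<\xi$. By compactness, $s_{k\varepsilon}^\xi(B)\neq\emptyset$, so we may choose $z^*\in s_\varepsilon^\xi(\frac1kB)$. We show by induction that
$$jz^*+(1-j/k)B\subset s_\varepsilon^{\xi\cdot j}(B)\qquad(0\le j\le k).$$
This is clear for $j=0$. Suppose it holds for some $j<k$, and let $y^*\in(1-(j+1)/k)B$. Then $jz^*+y^*+\frac1kB\subset s_\varepsilon^{\xi\cdot j}(B)$. Applying $s_\varepsilon^\xi$ gives $(j+1)z^*+y^*\in s_\varepsilon^{\xi\cdot(j+1)}(B)$. The case $j=k$ proves the lemma. ∎

## 3. The universal space

### The tree

Let $T$ consist of all finite sequences $t=(t_1,\dots,t_n)$, $n\ge0$, with entries
$$t_k=(i_k,\ell_k,\gamma_{k,1},\dots,\gamma_{k,k})$$
such that:

* $i_k\in\mathbb N$;
* the $\ell_k$ are rational and $0<\ell_1<\dots<\ell_n<1$;
* the $\gamma_{k,j}$ are ordinals and $\xi>\gamma_{j,j}\ge\gamma_{j+1,j}\ge\dots\ge\gamma_{n,j}$ for each $j\le n$.

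This is a countable tree under the initial segment order $\preceq$. Write $|t|$ for the length of $t$, $t|m$ for its initial segment of length $m$, and $t^-$ for its immediate predecessor. Put $T_+=T\setminus\{\varnothing\}$ and $L(\varnothing)=0$. For $t\in T_+$ of length $n$, put
$$L(t)=\ell_n,\qquad r(t)=L(t)-L(t^-)>0,\qquad \gamma_j(t)=\gamma_{n,j}\quad(1\le j\le n).$$
Each label $\gamma_j$ is nonincreasing along branches.

For $0\le m\le|t|$, let $q_mt$ be the shortest $w\preceq t$ such that
$$|w|\ge m\quad\text{and}\quad\gamma_j(w)=\gamma_j(t)\ \text{ for all }1\le j\le m.$$
Thus $q_0t=\varnothing$ and $q_{|t|}t=t$. Monotonicity of the labels gives
$$q_mt\preceq w\preceq t\ \Longrightarrow\ q_mw=q_mt. \tag{3.1}$$
For $k\le m$ we have $q_kt\preceq q_mt$, and so
$$q_k(q_mt)=q_kt. \tag{3.2}$$

For $w\in T_+$, let $\chi_w$ be the indicator function of $\{t\in T:t\succeq w\}$. For $s\in T_+$ of length $m$, define
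$$W_s=\{w\succeq s:q_mw=w\},\qquad A_s=\overline{\operatorname{span}}\{\chi_w:w\in W_s\}\subset\ell_\infty(T).$$
Note that $s\in W_s$. By (3.1), if $t\succeq s$, then $q_mt$ is the longest initial segment of $t$ in $W_s$. Hence every $g\in A_s$ satisfies
$$g(t)=g(q_mt)\ \text{ if }t\succeq s,\qquad g(t)=0\ \text{ otherwise}. \tag{3.3}$$

**Lemma 3.1.** *There is a topology making $W_s$ a small compact space such that restriction is an isometry of $A_s$ onto $C(W_s)$.*

*Proof.* Let $m=|s|$. For $w\in W_s$, put $\operatorname{rk}(w)=\gamma_1(w)\#\cdots\#\gamma_m(w)<\xi$. If $w\prec w'$ are in $W_s$, at least one of these labels decreases from $w$ to $w'$, because $q_mw'=w'$. Hence $\operatorname{rk}(w')<\operatorname{rk}(w)$, and all chains in $W_s$ are finite.

Identify $v\in W_s$ with the set $\{w\in W_s:w\preceq v\}$. This identifies $W_s$ with the family of all chains in $W_s$ that contain $s$ and are closed under taking predecessors in $W_s$. That family is closed in $\{0,1\}^{W_s}$. Thus $W_s$ becomes a countable compact metrizable space on which the functions $\chi_w$, $w\in W_s$, are continuous.

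Their span is an algebra that contains the constants and separates the points of $W_s$. By (3.3) and the Stone–Weierstrass theorem, restriction is an isometry of $A_s$ onto $C(W_s)$.

The set $\{v\in W_s:v\succeq w\}$ is a neighbourhood of $w$ in which every other point has smaller rank. By induction, $W_s^{(\beta)}\subset\{w:\operatorname{rk}(w)\ge\beta\}$. Hence $W_s^{(\operatorname{rk}(s)+1)}=\emptyset$, so $W_s$ is small. ∎

### Definition of the space

Let $E=(\bigoplus_{s\in T_+}A_s)_{c_0}$. Define $Q:E\to\ell_\infty(T)$ by
$$(Qg)(t)=\sum_{s\in T_+}r(s)g_s(t)=\sum_{m=1}^{|t|}r(t|m)\,g_{t|m}(q_mt).$$
This is a contraction, since $\sum_{m=1}^{|t|} r(t|m)=L(t)<1$.

**Define $U=U_\alpha$ to be $Q(E)$ with the quotient norm**
$$\|f\|_U=\inf\{\|g\|_E:Qg=f\}.$$

Thus $U$ is a Banach space of functions on $T$ that vanish at $\varnothing$, and $\|f\|_\infty\le\|f\|_U$. By Lemmas 3.1, 2.1 and 2.2,
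$$U\text{ is }\tfrac12\text{-flat and is isometric to a quotient of }C(\omega^\xi). \tag{3.4}$$

Put
$$\Omega=\{(m,w):w\in T,\ 1\le m\le|w|,\ q_mw=w\}.$$
Since each $W_s$ is countable, Lemma 3.1 identifies $E^*$ isometrically with $\ell_1(\Omega)$. The unit vectors act by $e_{m,w}(g)=g_{w|m}(w)$. The map $Q^*:U^*\to\ell_1(\Omega)$ is an isometric embedding.

Let $\delta_t\in U^*$ be evaluation at $t$. Then
$$u_t:=Q^*\delta_t=\sum_{m=1}^{|t|}r(t|m)\,e_{m,q_mt}.$$
Given $t,t'\in T$, let $m\le\min(|t|,|t'|)$ be the largest integer with $q_mt=q_mt'$. Then $t|m=t'|m$. By (3.2), the first $m$ terms of $u_t$ and $u_{t'}$ coincide, and their remaining terms have disjoint supports. Hence
$$d(t,t'):=\|\delta_t-\delta_{t'}\|=L(t)+L(t')-2L(t|m). \tag{3.5}$$
This is a metric on $T$. Indeed, if it vanishes, then $m=|t|=|t'|$, and so $t=q_mt=q_mt'=t'$.

### The basis

A *subtree* is a nonempty set $S\subset T$ closed under initial segments. Let $p_S(t)$ be the longest initial segment of $t$ in $S$.

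**Proposition 3.2.** *The space $U$ has a monotone shrinking basis, and the $\delta_t$ span a norm dense subspace of $U^*$. For every subtree $S$, the map $p_S$ is $1$-Lipschitz for $d$.*

*Proof.* We have $\chi_w\circ p_S=\chi_w$ if $w\in S$, and $\chi_w\circ p_S=0$ otherwise. Therefore $\widetilde P_Sg=(g_s\circ p_S)_s$ defines a contraction on $E$. Since $Q\widetilde P_Sg=(Qg)\circ p_S$, the map $P_Sf=f\circ p_S$ is a contraction on $U$. As $P_S^*\delta_t=\delta_{p_S(t)}$, the map $p_S$ is $1$-Lipschitz.

Each $\chi_w$ belongs to $A_w$, and hence to $U$. These functions span a dense subspace of $U$. Enumerate $T_+=\{w_1,w_2,\dots\}$ so that each node comes after its nonempty proper initial segments, and put $S_n=\{\varnothing,w_1,\dots,w_n\}$. The contraction $P_{S_n}$ fixes $\chi_{w_i}$ for $i\le n$ and annihilates it for $i>n$. Thus $(\chi_{w_i})$ is a monotone basis.

If $w\in S_n$, then $\widetilde P_{S_n}^*e_{m,w}=e_{m,w}$. Hence $\widetilde P_{S_n}^*$ tends strongly to the identity of $\ell_1(\Omega)$. Since $Q^*P_{S_n}^*=\widetilde P_{S_n}^*Q^*$ and $Q^*$ is isometric, $P_{S_n}^*$ tends strongly to the identity of $U^*$. So the basis is shrinking. Its coordinate functionals are $\delta_w-\delta_{w^-}$, which gives the density assertion. ∎

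### The norm and the dual

We make $\Omega_0=\Omega\cup\{(0,\varnothing)\}$ into a second tree, with root $(0,\varnothing)$. For $v=(m,w)\in\Omega$, define its parent $v^-$, a weight $\lambda(v)$ and a vector $\Phi(v)\in\ell_1(\Omega)$ by
$$v^-=(m-1,q_{m-1}w),\qquad \lambda(v)=r(w|m),\qquad \Phi(v)=\sum_{k=1}^m r(w|k)\,e_{k,q_kw}.$$
Put $\Phi(0,\varnothing)=0$. By (3.2),
$$\Phi(v)-\Phi(v^-)=\lambda(v)e_v,\qquad \Phi(|t|,t)=u_t. \tag{3.6}$$

**Proposition 3.3.** *For every $f\in U$, the norm $\|f\|_U$ equals the Lipschitz constant $\operatorname{Lip}(f)$ of $f$ on $(T,d)$.*

*Proof.* The definition of $d$ gives $\operatorname{Lip}(f)\le\|f\|_U$.

For the converse, extend the function $u_t\mapsto f(t)$ to a function $F:\ell_1(\Omega)\to\mathbb R$ with Lipschitz constant $\operatorname{Lip}(f)$, by McShane's theorem. Note that $F(0)=f(\varnothing)=0$. Define a linear functional $\Lambda$ on $\ell_1(\Omega)$ by
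$$\Lambda(e_v)=\frac{F(\Phi(v))-F(\Phi(v^-))}{\lambda(v)}.$$
By (3.6), $\|\Lambda\|\le\operatorname{Lip}(f)$, and telescoping gives $\Lambda(u_t)=f(t)$. Hence, for $\varphi\in\operatorname{span}\{\delta_t:t\in T\}$,
$$|\varphi(f)|=|\Lambda(Q^*\varphi)|\le\operatorname{Lip}(f)\|\varphi\|.$$
These $\varphi$ are dense in $U^*$, so $\|f\|_U\le\operatorname{Lip}(f)$. ∎

**Proposition 3.4.** *$U^*$ is isomorphic to $\ell_1$.*

*Proof.* Let $Y=Q^*U^*$, the closed span of the $u_t$. Put $H(v)=\operatorname{dist}(\Phi(v),Y)$. We construct $\Psi:\Omega_0\to Y$, vanishing at the root, such that
$$\|\Psi(v)-\Phi(v)\|\le3H(v),\qquad\|\Psi(v)-\Psi(v^-)\|\le20\lambda(v). \tag{3.7}$$
The first inequality holds at the root.

Suppose that $z=\Psi(v^-)$ is defined. Write $H=H(v)$ and $\lambda=\lambda(v)$. Since $H(v^-)\le H+\lambda$, we have $\|z-\Phi(v)\|\le3H+4\lambda$. Choose $y\in Y$ with $\|y-\Phi(v)\|\le2H$. This is possible also when $H=0$, because $Y$ is closed. Put
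$$\Psi(v)=\frac{Hz+4\lambda y}{H+4\lambda}.$$
Then
$$\|\Psi(v)-\Phi(v)\|\le\frac{H(3H+4\lambda)+8\lambda H}{H+4\lambda}=3H,\qquad
\|\Psi(v)-z\|\le\frac{4\lambda(5H+4\lambda)}{H+4\lambda}\le20\lambda.$$
This proves (3.7).

The formula $Re_v=(\Psi(v)-\Psi(v^-))/\lambda(v)$ defines an operator $R:\ell_1(\Omega)\to Y$ of norm at most $20$. By (3.6), $R\Phi(v)=\Psi(v)$ for all $v$. Since $H(|t|,t)=0$, we get $Ru_t=u_t$. Thus $R$ is a projection onto $Y$. By Pełczyński's theorem [17], every infinite-dimensional complemented subspace of $\ell_1$ is isomorphic to $\ell_1$. ∎

## 4. The embedding theorem

**Theorem 4.1.** *Let $X$ be separable and $c$-flat. If $0<\kappa\le1$ and $\kappa<c$, there is a linear map $J:X\to U$ such that*
$$\kappa\|x\|\le\|Jx\|_U\le\|x\|\qquad(x\in X).$$

*Proof.* Put $B=B_{X^*}$, and let $(x_i)_{i\ge1}$ be dense in $X$. Choose an integer $M\ge2$ such that $b:=1-1/M\ge\kappa/c$. Define
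$$\eta_n=4^{-n^2}/M\quad(n\ge0),\qquad G_n=\eta_{n+1}\mathbb Z\cap(0,2]\quad(n\ge1).$$
Then $\eta_0=1-b$. The sets $G_n$ are finite, increase with $n$, and contain $1$.

**Step 1: rank functions.** For a pair $p=(a,h)$ of positive numbers and $y\in X^*$, put
$$\rho_p(y)=\min\{\beta:y\notin s_{h/c}^\beta(aB)\}.$$
This is well defined by (2.1), and it is zero or a successor ordinal. It has three properties.

* **(R1)** $\rho_p(y)=0$ if and only if $\|y\|>a$.
* **(R2)** If $\|y\|>a-h$, then $\rho_p(y)<\xi$.
* **(R3)** Every $z\in X^*$ has a weak$^*$ neighbourhood $V$ such that, for all $y\in V$, we have $\rho_p(y)\le\rho_p(z)$, and $\rho_p(y)=\rho_p(z)>0$ implies $\|y-z\|\le h/c$.

Property (R1) is immediate. Property (R2) follows from (2.1) with $k=1$, since $\xi$ is a limit ordinal. For (R3), first choose $V$ disjoint from the compact set $s_{h/c}^{\rho_p(z)}(aB)$. If $\rho_p(z)=\beta+1$, shrink $V$ so that $V\cap s_{h/c}^\beta(aB)$ has diameter at most $h/c$. This intersection contains $z$ and every $y\in V$ of the same rank.

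**Step 2: a tree of covers.** We construct a finitely branching tree $\Sigma$ of finite sequences of positive integers. To each $\sigma\in\Sigma$ we attach a nonempty weak$^*$ compact set $F_\sigma\subset B$ and, if $\sigma\ne\varnothing$, a point $y_\sigma\in F_\sigma$.

Start with $F_\varnothing=B$. Suppose that $F_\sigma$ is defined and $|\sigma|=n-1$. For each $z\in F_\sigma$, choose a weak$^*$ closed neighbourhood $V_z$ that satisfies (R3) for all $p\in G_n^2$, and such that $|(y-z)(x_i)|\le\eta_n$ for $y\in V_z$ and $i\le n$. Finitely many of these sets, say $V_{z_1},\dots,V_{z_k}$, cover $F_\sigma$. Give $\sigma$ the children $(\sigma,j)$, $1\le j\le k$, and put
$$F_{(\sigma,j)}=F_\sigma\cap V_{z_j},\qquad y_{(\sigma,j)}=z_j.$$

At each level the sets $F_\sigma$ cover $B$, and
$$|(y-y_\sigma)(x_i)|\le\eta_{|\sigma|}\qquad(y\in F_\sigma,\ 1\le i\le|\sigma|). \tag{4.1}$$
If $\varnothing\ne\sigma\preceq\tau$, then $y_\tau\in F_\sigma$. Hence, for $p=(a,h)\in G_{|\sigma|}^2$,
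$$\rho_p(y_\tau)\le\rho_p(y_\sigma), \tag{4.2}$$
$$\rho_p(y_\tau)=\rho_p(y_\sigma)>0\ \Longrightarrow\ \|y_\tau-y_\sigma\|\le h/c. \tag{4.3}$$

**Step 3: placing $\Sigma$ inside $T$.** Put $\nu(\varnothing)=0$. For $|\sigma|=n\ge1$, put
$$\nu(\sigma)=\max\bigl(\{0\}\cup\{a\in G_n:a<\|y_\sigma\|\}\bigr).$$
Then
$$\nu(\sigma)\le\|y_\sigma\|\le\nu(\sigma)+\eta_{n+1}. \tag{4.4}$$
The function $\nu$ is nondecreasing along branches. Indeed, let $\sigma\preceq\tau$ and $a=\nu(\sigma)>0$. Applying (R1) and (4.2) with $p=(a,a)$ gives $\|y_\tau\|>a$. Since $a\in G_{|\tau|}$, we get $\nu(\tau)\ge a$.

It follows that
$$\ell(\sigma)=\eta_0-\eta_{|\sigma|}+b\,\nu(\sigma)$$
is rational, vanishes at $\varnothing$, increases strictly along branches, and is less than $1$.

For $|\sigma|=n\ge1$, let
$$D(\sigma)=\{(a,h)\in G_n^2:a-h<\|y_\sigma\|\}.$$
For $1\le m\le n$, define $\Gamma_m(\sigma)$ to be the natural sum of the ordinals $\rho_p(y_\sigma)$ over $p\in D(\sigma|m)$, **increased by $1$ if $m=n$**.

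For $p\in D(\sigma|m)$, (4.2) and (R2) give $\rho_p(y_\sigma)\le\rho_p(y_{\sigma|m})<\xi$. Hence $\Gamma_m(\sigma)<\xi$. By (4.2), $\Gamma_m$ is nonincreasing along branches. It decreases strictly from level $m$ to level $m+1$.

Send $\sigma=(\sigma_1,\dots,\sigma_n)$ to the element of $T$ whose $k$th entry is
$$\bigl(\sigma_k,\ \ell(\sigma|k),\ \Gamma_1(\sigma|k),\dots,\Gamma_k(\sigma|k)\bigr).$$
This is an isomorphism of $\Sigma$ onto a subtree $S\subset T$. We identify $\Sigma$ with $S$, so that $L=\ell$ and $\gamma_m=\Gamma_m$ on $S$. For $s\prec t$ in $S$ we then have
$$L(t)-L(s)=b(\nu(t)-\nu(s))+\eta_{|s|}-\eta_{|t|}, \tag{4.5}$$
$$\gamma_{|s|}(t)<\gamma_{|s|}(s)\qquad\text{if }s\ne\varnothing. \tag{4.6}$$

**Step 4: a $1$-Lipschitz map into $X^*$.** Define $\pi:S\to X^*$ by
$$\pi(\varnothing)=0,\qquad\pi(t)=\kappa(1-2\eta_{|t|})\,y_t\quad(t\neq\varnothing).$$
For $\varnothing\neq w\preceq t$ in $S$,
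$$\pi(t)-\pi(w)=\kappa(1-2\eta_{|t|})(y_t-y_w)+2\kappa(\eta_{|w|}-\eta_{|t|})y_w. \tag{4.7}$$
We claim that
$$\|\pi(t)-\pi(q_mt)\|\le L(t)-L(t|m)\qquad(t\in S,\ 0\le m\le|t|). \tag{4.8}$$
This is trivial if $q_mt=t$, so assume that $q_mt\ne t$.

*Case $m=0$.* Put $n=|t|\geq1$ and $N=\|y_t\|\le1$. By (4.4) and the inequality $2\eta_n\le1-b$,
$$L(t)\ge1-b-2\eta_n+bN=(1-2\eta_n)N+(1-b-2\eta_n)(1-N)\ge\|\pi(t)\|.$$

*Case $m\ge1$.* Put $s=t|m$ and $w=q_mt$. Since $\gamma_m(w)=\gamma_m(t)$, (4.6) shows that $s\prec w\prec t$. By (4.2) and strict monotonicity of the natural sum,
$$\rho_p(y_w)=\rho_p(y_t)\qquad\text{for all }p\in D(s). \tag{4.9}$$

Let $a$ be the least element of $G_m$ with $a\ge\|y_t\|$. The number $a-\eta_{m+1}$ is either zero or an element of $G_{|t|}$ smaller than $\|y_t\|$. Therefore
$$\nu(s)\le\nu(t)\le a\le\nu(t)+\eta_{m+1}.$$
Put $h=a-\nu(s)+\eta_{m+1}$. This is a positive multiple of $\eta_{m+1}$, and $h\le2$ because $a\le1$. So $h\in G_m$. Moreover, $a-h<\nu(s)\le\|y_s\|$. Hence $p=(a,h)\in D(s)$.

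By (R1), $\rho_p(y_t)>0$. Now (4.9) and (4.3) give $\|y_t-y_w\|\le h/c$, and so
$$\kappa\|y_t-y_w\|\le bh\le b(\nu(t)-\nu(s))+2\eta_{m+1}.$$
Since $|w|\ge m+1$, (4.7) yields
$$\|\pi(t)-\pi(w)\|\le b(\nu(t)-\nu(s))+4\eta_{m+1}.$$
Finally, $4\eta_{m+1}\le\eta_m-\eta_{m+1}\le\eta_m-\eta_{|t|}$. Together with (4.5), this proves (4.8).

For $t,t'\in S$, choose $m$ as in (3.5). Since $q_mt=q_mt'$ and $t|m=t'|m$, two applications of (4.8) give
$$\|\pi(t)-\pi(t')\|\le d(t,t').$$

For $x\in X$, define a function $Jx$ on $T$ by
$$(Jx)(t)=\pi(p_S(t))(x).$$
The map $J$ is linear. Since $p_S$ is $1$-Lipschitz,
$$\operatorname{Lip}(Jx)\le\|x\|. \tag{4.10}$$

**Step 5: $Jx$ belongs to $U$.** First let $x=x_i$. For $t\in S\setminus\{\varnothing\}$ put $a_t=(\pi(t)-\pi(t^-))(x)$, and let
$$f_n=\sum_{t\in S,\ |t|=n}a_t\chi_t.$$
Each level of $S$ is finite, so $f_n\in U$. By telescoping, $Jx=\sum_{n\ge1}f_n$ pointwise.

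Let $n\ge i+1$. By (4.1) and (4.7),
$$|a_t|\le(1+2\|x\|)\eta_{n-1}\qquad(t\in S,\ |t|=n).$$
If $s\in S$ has length $n-1$, then (4.6) shows that every child of $s$ in $S$ lies in $W_s$. Hence
$$g_s=\frac1{r(s)}\sum_{t\in S,\ t^-=s}a_t\chi_t$$
belongs to $A_s$. Put $g_s=0$ for all other $s\in T_+$. Then $g\in E$ and $Qg=f_n$.

The summands of each $g_s$ have disjoint supports, and $r(s)\ge\eta_{n-2}-\eta_{n-1}$ by (4.5). Therefore
$$\|f_n\|_U\le\frac{(1+2\|x\|)\eta_{n-1}}{\eta_{n-2}-\eta_{n-1}}=\frac{1+2\|x\|}{4^{2n-3}-1}.$$
So $\sum f_n$ converges in $U$. Convergence in $U$ implies pointwise convergence, and hence $Jx_i\in U$.

Proposition 3.3 and (4.10) now give $\|Jx_i-Jx_j\|_U\le\|x_i-x_j\|$. Let $x\in X$ be arbitrary and choose $x_{i_k}\to x$. Then $(Jx_{i_k})$ is Cauchy in $U$ and converges pointwise to $Jx$. Thus $Jx\in U$, and
$$\|Jx\|_U=\operatorname{Lip}(Jx)\le\|x\|.$$

**Step 6: the lower estimate.** Fix $i$ and choose $y\in B$ with $y(x_i)=\|x_i\|$. For each $n\ge i$ there is $t\in S$ of length $n$ with $y\in F_t$. By (4.1),
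$$\|Jx_i\|_U\ge(Jx_i)(t)\ge\kappa(1-2\eta_n)(\|x_i\|-\eta_n).$$
Letting $n\to\infty$ gives $\|Jx_i\|_U\ge\kappa\|x_i\|$. The inequality extends to all of $X$ by density. ∎

## 5. Proofs of the main results

**Proof of Theorem A.** If $X$ is separable and $\mathrm{Sz}(X)\le\xi$, then $X$ is $2$-flat. Theorem 4.1 with $c=2$ and $\kappa=1$ gives (1). Assertion (2) is contained in (3.4), and (3) follows from Propositions 3.2 and 3.4.

For (4), let $0<\varepsilon<2$ and $k=\lceil2/\varepsilon\rceil-1$. Then $k\geq1$ and $k\varepsilon<2\le(k+1)\varepsilon$. Since $U$ is $\frac12$-flat, (2.1) gives
$$s_\varepsilon^{\xi\cdot k}(B_{U^*})\subset(1-k\varepsilon/2)B_{U^*}.$$
The right side has diameter $2-k\varepsilon\le\varepsilon$. Hence $\mathrm{Sz}(U,\varepsilon)\le\xi\cdot k+1$.

Now let $Z$ be any space with property (1). By Samuel's theorem, $Z$ contains $C(K)$ isometrically for every small $K$. Lemma 2.3 gives $\mathrm{Sz}(Z,\varepsilon)\ge\xi\cdot k+1$. This applies in particular to $Z=U$, and so proves both the formula and its minimality. For $\varepsilon\ge2$, every space has $\varepsilon$-Szlenk index $1$. Taking the supremum over $\varepsilon$ gives $\mathrm{Sz}(U)=\xi\cdot\omega=\omega^{\alpha+1}$. ∎

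**Proof of Theorem B.** Theorem A(2) gives (1)$\Rightarrow$(2), and Theorem 4.1 gives (3)$\Rightarrow$(1).

For (2)$\Rightarrow$(3), choose ordinals $\theta_1<\theta_2<\cdots$ with supremum $\omega^\xi$. Put $K_1=[0,\theta_1]$ and $K_n=(\theta_{n-1},\theta_n]$ for $n\geq2$. These spaces are small. The map
$$f\mapsto\Bigl(f(\omega^\xi),\ \bigl(f|_{K_n}-f(\omega^\xi)\bigr)_{n\ge1}\Bigr)$$
is an isomorphism of $C(\omega^\xi)$ onto $(\mathbb R\oplus C(K_1)\oplus C(K_2)\oplus\cdots)_{c_0}$. The latter space is $\frac12$-flat by Lemma 2.1. By Lemma 2.2, every subspace of one of its quotients is $\frac14$-flat. ∎

**Proof of Corollary C.** If $X^*$ is separable, then $X\in\mathcal C_\alpha$ for some $1\le\alpha<\omega_1$, and parts (1) and (2) of Theorem A apply. Conversely, $C(K)^*$ is separable when $K$ is countable, and separability of the dual passes to quotients and subspaces.

Superreflexive spaces have Szlenk index at most $\omega$ (see [13]). Hence $U_1$, which is a quotient of $C(\omega^\omega)$, contains every separable superreflexive space isometrically. ∎
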